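\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\s}{\sigma}
\newcommand{\z}{\zeta}
\newcommand{\ve}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\f}{\mathbf f}
\newcommand{\w}{\mathbf w}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathcal Z}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}

\title[The zeros of $\zeta^{(k)}(s)$]{The horizontal distribution of the zeros of $\zeta^{(k)}(s)$:\\ lower order terms and uniformity in $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We sharpen and extend Lester's formula for the number of zeros of $\z'(s)$ with real part larger than $\s$. For each fixed derivative we obtain a formula with relative error $O(((\s-\frac12)\log T)^{-1/2})$, valid in intervals of length $T^{1/2+\epsilon}$, whose main term has a complete asymptotic expansion. This exhibits a secondary term $-T\log 2/(2\pi)$ throughout Lester's range. We then prove a formula uniform in the order $k\le T^{1/10}$: the number of zeros of $\z^{(k)}(s)$ with real part larger than $\s$ and ordinate in $(T,2T]$ is asymptotic to $\frac T{2\pi}\min(k/(\s-\frac12),\log T)$ whenever $k/(\s-\frac12)$ and $k+(\s-\frac12)\log T$ tend to infinity. As $k\to\infty$ this determines the horizontal distribution of almost all the zeros. All results are unconditional.
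\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be large. We write $\rho=\beta+i\gamma$ for the non-trivial zeros of $\z(s)$ and $\rho_k=\beta_k+i\gamma_k$ for the non-real zeros of $\z^{(k)}(s)$, always counted with multiplicity.

Interest in the numbers $\beta_k$ goes back to Speiser \cite{Sp}, who restated the Riemann hypothesis in terms of the zeros of $\z'(s)$. For fixed $k$, Berndt \cite{Be} showed that $\z^{(k)}(s)$ has asymptotically $\frac T{2\pi}\log T$ zeros up to height $T$, and Levinson and Montgomery \cite{LM} showed that they cluster around the critical line. Mezzadri's work \cite{Me} on random unitary matrices predicts that
\begin{equation}\label{mezz}
\sum_{\substack{0<\gamma_1\le T\\ \beta_1>\s}}1\sim\frac{T}{2\pi(\s-\frac12)}
\end{equation}
when $\s\to\frac12$ and $(\s-\frac12)\log T\to\infty$. Lester \cite{Le} proved \eqref{mezz} for
\[
(\log\log T)^2(\log T)^{-1/3}\le 2\s-1\le(\log\log T)^{-2}.
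\]
His relative error term is never smaller than $(\log T)^{-3/17}$, and his absolute error term always exceeds $T$.

Further to the right, Guo \cite{Gu} had obtained a formula with an implicit main term and a saving of a power of $\log T$. His method controls the characteristic function of $\z'/\z$ at frequencies below $(\log T)^{1/2}$; see the account in \cite{Le2}. For the related problem of counting solutions of $\z(s)=a$ to the right of a fixed $\s\in(\frac12,1)$, Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} obtained the error term $T(\log T)^{-\s/2}\log\log T$. Ha and Lee \cite{HL} carried their method towards the critical line.

In this article we improve Lester's theorem in two directions. First, we reduce the error term far enough to see the terms that follow \eqref{mezz}, and we do so in short intervals and for every fixed derivative.

Second, we let $k$ vary. Formula \eqref{mezz} concerns a vanishing proportion of the zeros. We show that for large $k$ the corresponding law $kT/(2\pi(\s-\frac12))$ persists down to $\s=\frac12+k/\log T$, where it accounts for almost all of them. For large $k$, the zeros far to the right were studied by Binder, Pauli and Saidak \cite{BPS}. An analogue of our law for polynomials with independent random coefficients is due to Feng and Yao \cite{FY}.

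\section{Main results}

Let $\s>\frac12$ and put
\[
L=\log T,\qquad \delta=\s-\tfrac12,\qquad \psi=\delta L,\qquad
\ve_k=\frac{(1+\delta\log L)^k}{\psi^{1/2}L^{\delta}} .
\]
Let $N_k(\s;T,H)$ be the number of $\rho_k$ with $\beta_k>\s$ and $T<\gamma_k\le T+H$. Let the variables $X(p)$ be independent and uniform on the unit circle, and set
\[
\z(s,X)=\prod_p\Big(1-\frac{X(p)}{p^s}\Big)^{-1},\qquad
J_k(\s)=\E\log\bigg|\frac{\z^{(k)}(\s,X)}{\z(\s,X)}\bigg| .
\]
In the first two theorems $k\ge1$, $a\in(\frac12,1]$ and $c_0>0$ are fixed, and
\begin{equation}\label{range}
T^a\le H\le T,\qquad c_0/L\le\delta\le\tfrac12-c_0 .
\end{equation}
In this range $\psi^{-1}\ll\ve_k\ll\psi^{-1/2}$.

\begin{theorem}\label{t1}
Uniformly in the range \eqref{range},
\[
\int_T^{T+H}\log\bigg|\frac{\z^{(k)}}{\z}(\s+it)\bigg|\,dt=HJ_k(\s)+O(H\ve_k^2).
\]
\end{theorem}

Littlewood's lemma turns this into a count of zeros.

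\begin{theorem}\label{t2}
Uniformly in the range \eqref{range},
\[
N_k(\s;T,H)=\frac H{2\pi}\big(-J_k'(\s)-\log2\big)+O\Big(\frac{H\ve_k}{\delta}\Big).
\]
As $\delta\to0$ there is an asymptotic expansion
\begin{equation}\label{expansion}
J_k(\s)\sim k\log(1/\delta)+c_{k,0}+\sum_{j\ge2}c_{k,j}\delta^j,
\end{equation}
which may be differentiated once term by term. If $\gamma_0$ is Euler's constant, then $c_{1,0}=-\log2-\gamma_0/2$ and $c_{1,2}=2\mathfrak c$, where
\[
\mathfrak c=\lim_{s\to1^+}\Big(\sum_n\Lambda(n)^2n^{-s}-(s-1)^{-2}\Big).
\]
\end{theorem}

Summing over dyadic intervals above $T/L^3$ gives, for $1/L\le\delta\le\frac14$,
\begin{equation}\label{second}
\sum_{\substack{0<\gamma_1\le T\\ \beta_1>\s}}1
=\frac T{2\pi}\Big(\frac1\delta-\log2-4\mathfrak c\delta+O\Big(\delta^2+\frac1{\delta^{3/2}L^{1/2}}\Big)\Big).
\end{equation}
This contains \eqref{mezz} in its whole predicted range. In Lester's range the error is $o(T)$, so the term $-\log 2$ is a true secondary term. For fixed $\s\in(\frac12,1)$ and $k=1$ the error in Theorem \ref{t2} is $O(H(\log T)^{-\s}\log\log T)$.

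The next theorem has no restriction on $\s>\frac12$, and its constants are absolute.

\begin{theorem}\label{t3}
There is a constant $c>0$ such that, for $1\le k\le T^{1/10}$ and $\s>\frac12$,
\[
N_k(\s;T,T)=\frac{T\ell}{2\pi}\Big(1+O\big(k^{-c}+\ell^{-c}\big)\Big),
\qquad \ell=\min\Big(\frac k{\s-\frac12},\ \log T\Big).
\]
\end{theorem}

Thus, for fixed $k$ and $x>0$ and large $T$, the proportion of zeros of $\z^{(k)}(s)$ with $\beta_k>\frac12+kx/\log T$ is $\min(1,1/x)(1+O(k^{-c}))$. By passing to subsequences on which $k$ is constant or tends to infinity, Theorems \ref{t2} and \ref{t3} give the following.

\begin{corollary}
Let $1\le k\le T^{1/10}$ and $\s>\frac12$ vary with $T$ in such a way that $k/\delta\to\infty$ and $k+\psi\to\infty$. Then
\[
N_k(\s;T,T)\sim\frac T{2\pi}\min\Big(\frac k{\s-\frac12},\ \log T\Big).
\]
\end{corollary}

We obtain no asymptotic formula when $k$ and $\psi$ are both bounded. We also do not claim that the error terms have their true size. One expects the error in Theorem \ref{t2} to decay exponentially in $\psi$, but we cannot prove this.

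\section{The Proof of Theorem \ref{t1}}

\subsection{The approach to the proof of Theorem \ref{t1}}

Let $\E_T$ and $\PP_T$ denote the mean and the normalized measure on $[T,T+H]$. Put
\[
f_j(t)=\delta^j\Big(\frac{\z'}\z\Big)^{(j-1)}(\s+it),\qquad
F(t)=\delta^k\frac{\z^{(k)}}\z(\s+it).
\]
Then $F=\B(f_1,\dots,f_k)$, where $\B(\w)$ has degree $k$ and equals $w_k$ plus a polynomial in $w_1,\dots,w_{k-1}$. We shall write
\[
\E_T\log|F|=I_\infty+I_M-I_0 .
\]
Here $I_\infty$ is the contribution of a small exceptional set. In $I_M$ the vector $(f_j)$ is smoothed at the scale $\ve_k$, which allows a comparison with the random model. The term $I_0$ is the cost of smoothing. Since $\log|\B|$ is pluriharmonic away from its zeros, only small values of $F$ contribute to it.

To control the logarithmic singularity we must show that $\z^{(k)}(s)$ is rarely small on a whole neighborhood of $\s+it$. We do this by correlating a mollified piece of $\z(s)$ with a sum over large primes and proving that the local correlation is concentrated. This step is uniform in $k$ and also yields Theorem \ref{t3}.

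Several tools are borrowed. The comparison with $\z(s,X)$ follows \cite{BJ,Gu,Le2,LLR}, and the differencing in Section \ref{s4} is that of \cite{Le}. The mollifier is Selberg's, treated by Fourier inversion as in \cite[Appendix D]{GT}. Truncating exponentials on blocks of primes comes from \cite{Ha,RS}. Conditioning on all but the large primes is a familiar device for random multiplicative functions, as is the use of subharmonicity in Section \ref{s5} for random polynomials.

The letters $c,C$ denote positive constants that may change from line to line. They, and the implied constants, may depend on $a$, $c_0$ and fixed exponents such as $m,j,B$. In Sections \ref{prelim} and \ref{large} they do not depend on $k$, except in \eqref{logmom}.

\subsection{Preliminary Lemmas}\label{prelim}

For a finite sum $G(t)=\sum c_rr^{-it}$ over positive rationals, put $G_X(\tau)=\sum c_rX(r)r^{-i\tau}$, with $X$ extended multiplicatively, and $G_X=G_X(0)$. The law of $G_X(\tau)$ does not depend on $\tau$. Suppose the $r$ have numerators at most $U$ and denominators at most $V$, where $UV\le H$. Then the inequality of Montgomery and Vaughan \cite{MV} gives
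\begin{equation}\label{mv}
\frac1H\int_I|G(t)|^2\,dt\ll\E|G_X|^2
\end{equation}
for every interval $I$ of length $O(H)$.

Fix a smooth even function $\varrho:\mathbb R\to[0,1]$, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. For $R>0$ and $\Re w>0$ let
\[
M(t)=\sum_d\frac{\mu(d)}{d^{1/2+it}}\,\varrho\Big(\frac{\log d}R\Big),\qquad
D(w)=(1+|w|)\Big(1+\frac1{\Re w}\Big).
\]

\begin{lemma}\label{l1}
For integers $m\ge1$ and $\Re z>0$ we have $\|\z(\frac12+z,X)M_X\|_{2m}\ll D(Rz)^{2m}$.
\end{lemma}

\begin{proof}
For $\Re w>0$, independence gives
\[
\E\bigg|\frac{\z(\frac12+z,X)}{\z(\frac12+w,X)}\bigg|^{2m}
=\prod_p\Big(1+\frac{m^2|p^{-z}-p^{-w}|^2}p+O(p^{-3/2})\Big)\ll\Big(\frac uv\Big)^{4m^2},
\]
where $u=\max(|z|,|w|)$ and $v=\min(\Re z,\Re w)$. Indeed, the primes with $\log p\le1/u$ or $\log p\ge1/v$ contribute a bounded factor, and Mertens' theorem handles the others. By Fourier inversion, $\varrho(x)=\int g(\xi)e^{-(1+i\xi)x}d\xi$ with $g$ a Schwartz function. Hence $M_X=\int g(\xi)\z(\frac12+\frac{1+i\xi}R,X)^{-1}d\xi$. For $w=(1+i\xi)/R$ we have $u/v\le(1+|\xi|)D(Rz)$, so Minkowski's inequality completes the proof.
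\end{proof}

Put $b=(a-\frac12)/4$ and $L_t=\log(t/2\pi)$. Fix a smooth function $\kappa$ that decreases from $1$ to $0$ on one of the intervals
\[
[\tfrac12+b,\tfrac12+2b]\quad(\text{case }+),\qquad[\tfrac12-2b,\tfrac12-b]\quad(\text{case }-),
\]
and is constant on either side. With $\chi(s)=\z(s)/\z(1-s)$, define
\[
Z_t(z)=\sum_n\frac{\kappa(\frac{\log n}L)}{n^{1/2+it}}e^{-z\log n}
+\chi(\tfrac12+it)\sum_n\frac{1-\kappa(\frac{L_t-\log n}L)}{n^{1/2-it}}e^{-z(L_t-\log n)} .
\]
We write this finite sum as $\int e^{-zu}d\nu_t(u)$. For $T/2\le t\le3T$ we have
\begin{equation}\label{afe}
\z(\tfrac12+it+z)=Z_t(z)+O(T^{-1/8})\qquad(\Re z>0,\ |z|\le T^{1/4}).
\end{equation}
For $\Re z\ge2$ this follows from trivial estimates. Otherwise we use the approximate functional equation
\[
\z(s)=\sum_{n\le x}n^{-s}+\chi(s)\sum_{n\le y}n^{s-1}+O\big(x^{-\Re s}+(\Im s)^{1/2-\Re s}y^{\Re s-1}\big),
\]
valid in fixed vertical strips for $2\pi xy=\Im s$ and $x,y\ge1$ (see \cite[Theorem 4.15]{Ti} and the remark following it). We replace $y$ by $t/(2\pi x)$, which affects $O(1)$ terms, and insert $\chi(\frac12+it+z)=\chi(\frac12+it)e^{-zL_t}(1+O(T^{-1/2}))$. Averaging over $x=T^v$ against $-\kappa'(v)\,dv$ gives \eqref{afe}.

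\begin{lemma}\label{l2}
Let $0<R\le bL$ and $\Z(t)=\sup_{\Re z>0}|Z_t(z)|D(Rz)^{-5}$. Then, in either case,
\[
\int_{T-1}^{T+H+1}|\Z(t)M(t)|^2\,dt\ll H .
\]
\end{lemma}

\begin{proof}
Let $z=x+iy$ and $z'=x/4+iy$. The second sum in $Z_t(z)$ has the same modulus as $\sum\kappa_1(\log n/L)n^{-1/2-it-z'}$, where
\[
\kappa_1(v)=\big(1-\kappa(L_t/L-v)\big)e^{-x(L_t-5Lv/4)} .
\]
Cut off $\kappa$ and $\kappa_1$ smoothly on $[-1,0]$. They are then supported in $[-1,\frac12+\frac52b]$. Their derivatives of each order are bounded uniformly in $t$ and $z$, because $L_t-5Lv/4\gg L$ on the support of $\kappa_1$.

Choose $\kappa_0\in C_c^\infty((-2,\frac12+3b))$ equal to $1$ on $[-1,\frac12+\frac52b]$, and let $G(t,z)=\sum\kappa_0(\log n/L)n^{-1/2-it-z}$. Fourier inversion of $\kappa$ and $\kappa_1$ gives
\[
|Z_t(z)|\ll\int\big(|G(t,z+i\xi/L)|+|G(t,z'+i\xi/L)|\big)\frac{d\xi}{(1+|\xi|)^4}.
\]
The polynomial $GM$ has length at most $T^a$. By \eqref{mv}, Fourier inversion of $\kappa_0$ and Lemma \ref{l1}, its mean square is $O(D(Rz)^4)$. The same bound therefore holds for $Z_t(z)M(t)$.

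Finally, the mean value inequality on disks of radius $1/(2Y)$ gives
\[
\sup_{D(w)\le Y}|Z_t(w/R)M(t)|^2\ll Y^2\iint_{D(w)\le4Y}|Z_t(w/R)M(t)|^2 .
\]
The right side has mean $O(Y^8)$. Divide by $Y^{10}$ and sum over $Y=2,4,8,\dots$.
\end{proof}

\subsection{Large values in short windows}\label{large}

In the next two lemmas $m\ge1$ is a fixed integer and
\begin{equation}\label{hyp}
\begin{gathered}
0<\eta\le\tfrac1{100},\qquad 8/\eta\le A\le\lambda^{1/2},\\
R=\eta\lambda\le bL/5,\qquad 2m(1+\eta)\lambda\le\log H .
\end{gathered}
\end{equation}
In particular $R\ge8A$ and $\lambda\le L/2$. Put
\[
S(t)=\sum_n\varrho\Big(\frac{\log n-\lambda}{4R}\Big)n^{-1/2-it}.
\]

\begin{lemma}\label{l3}
For all $t$ outside a set of $\PP_T$-measure $O(\eta^{-C}A^{-m})$ there is a $\tau$ with $|\tau|\le A^2/\lambda$ and $|S(t+\tau)|>A^{-m}\Z(t+\tau)$.
\end{lemma}

\begin{proof}
We may assume that $A$ is large. Let $\mathcal P$ be the set of primes with $|\log p-\lambda|\le R/8$, and put
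\[
P(t)=\sum_{p\in\mathcal P}p^{-1/2-it},\qquad\Pi=\sum_{p\in\mathcal P}\frac1p\asymp\eta .
\]
Let $\phi\ge0$ be an even Schwartz function of integral $1$ such that $\widehat\phi(u)=\int\phi(\tau)e^{-iu\tau}d\tau$ is supported in $[-1,1]$. Put $h=A/\lambda$, so that $1\le1/h\le R/8$, and $\phi_h(\tau)=\phi(\tau/h)/h$. Consider
\[
\mathcal T(t)=\int\phi_h(\tau)(SM\overline P)(t+\tau)\,d\tau .
\]

Only the terms $n^{-1/2-it}$ of $SM$ with $|\log n-\lambda|\le R/4$ contribute to $\mathcal T$. Their coefficients are $\sum_{d\mid n}\mu(d)\varrho(\log d/R)$. If such an $n$ equals $qn'$ with $q\in\mathcal P$, then $\log n'\le3R/8$ and $q>e^R$. The coefficient is then $\sum_{d\mid n'}\mu(d)$, which is $1$ if $n=q$ and $0$ otherwise. Hence
\begin{equation}\label{split}
\mathcal T_X-\Pi=\sum_{\substack{p,q\in\mathcal P\\p\ne q}}\frac{X(q)\overline{X(p)}}{\sqrt{pq}}\widehat\phi\Big(h\log\frac qp\Big)
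+\sum_{p\in\mathcal P}\frac{\overline{X(p)}}{\sqrt p}G_p,
\end{equation}
where the variables $G_p=\int\phi_h(\tau)(SM-P)_X(\tau)p^{i\tau}d\tau$ do not involve any $X(q)$ with $q\in\mathcal P$.

By Chebyshev's bound, for each $p\in\mathcal P$,
\begin{equation}\label{cheb}
\sum_{q\in\mathcal P}\frac{|\widehat\phi(h\log(q/p))|}q\ll\frac1{h\lambda}=\frac1A .
\end{equation}
So the first sum in \eqref{split} has $L^2$ norm $O(A^{-1/2})$. Its $L^{2m}$ norm obeys the same bound, by Khintchine's inequality for quadratic forms. From \eqref{cheb} and $2|c_pc_q|/\sqrt{pq}\le|c_p|^2/q+|c_q|^2/p$ we also get
\[
\int\phi_h(\tau)\Big|\sum_{p\in\mathcal P}c_pp^{-1/2+i\tau}\Big|^2d\tau\ll\frac1A\sum_p|c_p|^2 .
\]
By duality, $\sum_p|G_p|^2/p\ll A^{-1}\int\phi_h|(SM-P)_X|^2$. Now apply Khintchine's inequality conditionally on the primes outside $\mathcal P$, and then Minkowski's inequality. The second sum in \eqref{split} has $L^{2m}$ norm
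\[
\ll A^{-1/2}\big(1+\|S_XM_X\|_{2m}\big).
\]

We can write $S_X=\int g(\xi)\z(\frac12+\frac{1+i\xi}\lambda,X)\,d\xi$ with $g(\xi)\ll\eta(1+\eta|\xi|)^{-2m-2}$. So Lemma \ref{l1} gives $\|S_XM_X\|_{2m}\ll\eta^{-2m}$. The last condition in \eqref{hyp} allows us to apply \eqref{mv} to $(\mathcal T-\Pi)^m$, and we conclude that
\[
\PP_T(|\mathcal T|<\Pi/2)\ll\eta^{-C}A^{-m}.
\]

On the other hand, if no suitable $\tau$ exists, then
\[
|\mathcal T(t)|\le A^{-m}\int_{|\tau|\le Ah}\phi_h(\tau)|\Z MP|(t+\tau)\,d\tau+\int_{|\tau|>Ah}\phi_h(\tau)|SMP|(t+\tau)\,d\tau .
\]
Here $Ah\le1$. By Cauchy's inequality, Lemma \ref{l2}, \eqref{mv} and the decay of $\phi$, the right side has mean $O(\eta^{-2}A^{-m})$. It is therefore at least $\Pi/2$ only on a set of measure $O(\eta^{-3}A^{-m})$.
\end{proof}

We next pass from $S$ to
\[
W_t(z)=\frac{(\Re z)^k}{k!}\z^{(k)}(\tfrac12+it+z).
\]
We shall often use Cauchy's estimate in the form
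\begin{equation}\label{cauchy}
\frac{x^k}{k!}|g^{(k)}(z)|\le e\max_{|w-z|=xk/(k+1)}|g(w)|\qquad(x=\Re z).
\end{equation}

\begin{lemma}\label{l4}
Assume \eqref{hyp} and $1\le k\le T^{1/10}$. Let $\lambda^*=\lambda$, or let $\lambda\ge\eta L$ and $\lambda^*=L-\lambda$. Put $\delta_0=k/\lambda^*$. For all $t$ outside a set of $\PP_T$-measure $O(\eta^{-C}A^{-m})$ there is a point $z_0$ with
\[
|\Re z_0-\delta_0|\le20\eta\delta_0,\qquad \Im z_0\ll\eta^{-4}A^2k^{-9/10}\delta_0,
\]
such that
\[
|\z(\tfrac12+it+z)|\le(Ak)^CD(z/\delta_0)^5\,|W_t(z_0)|\qquad(\Re z>0,\ |z|\le T^{1/5}).
\]
\end{lemma}

\begin{proof}
Use case $+$ for the first choice of $\lambda^*$ and case $-$ for the second. Let $t_1=t+\tau$ be given by Lemma \ref{l3}, and let $u_0=\lambda$ or $u_0=L_{t_1}-\lambda$ respectively. In the window $|u-u_0|\le4R$ only one of the two sums defining $\nu_{t_1}$ is present, and its weight is $1$. Thus
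\[
|S(t_1)|=\Big|\int\varrho\Big(\frac{u-u_0}{4R}\Big)d\nu_{t_1}(u)\Big| .
\]
In this window $|u/\lambda^*-1|\le5\eta$. Note also that $\eta^2k\le R\delta_0\le k$.

Let $\omega(x)=\varrho((x/\delta_0-1)/(20\eta))$ and
\[
V(u)=\int_0^\infty\frac{(xu)^ke^{-xu}}{k!}\omega(x)\frac{k\,dx}x=\int_0^\infty\frac{v^{k-1}e^{-v}}{(k-1)!}\,\omega\Big(\frac vu\Big)dv .
\]
In the window we have $V^{(j)}(u)\ll R^{-j}$. We also have $V(u)\gg\eta$ there, by Stirling's formula, since $\omega(v/u)=1$ for $|v-k|\le\eta\sqrt k$. Hence, for any fixed $B$,
\[
\frac{\varrho((u-u_0)/(4R))}{V(u)}=\int g(y)e^{-iyu}dy,\qquad g(y)\ll\frac{R\,\eta^{-B-3}}{(1+R|y|)^{B+2}} .
\]
Writing $W^*(x+iy)=x^kZ_{t_1}^{(k)}(x+iy)/k!$, we obtain
\[
|S(t_1)|=\Big|\iint W^*(x+iy)g(y)\omega(x)\frac{k\,dx}x\,dy\Big| .
\]
So there is a point $x+iy$ with $|x-\delta_0|\le20\eta\delta_0$ and
\begin{equation}\label{lower}
|W^*(x+iy)|\gg A^{-m}k^{-1}\eta^{B+3}(1+R|y|)^B\Z(t_1).
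\end{equation}
By \eqref{cauchy} and the definition of $\Z$, the left side is $\ll k^5\eta^{-10}(1+R|y|)^5\Z(t_1)$. Taking $B=m+65$ gives $R|y|\ll Ak^{1/10}\eta^{-2}$. Therefore $z_0=x+i(y+\tau)$ lies in the stated region.

Taking $z=2$ in the definition of $\Z$ shows that $\Z(t_1)\gg L^{-5}$. Since $\eta^{-1}\le A\le L$, the right side of \eqref{lower} is $\gg T^{-1/10}L^{-C}$. But $W_t(z_0)=W^*(x+iy)+O(T^{-1/8})$ by \eqref{afe} and \eqref{cauchy}. It follows that $\Z(t_1)\le(Ak)^C|W_t(z_0)|$. Finally, \eqref{afe} gives
\[
|\z(\tfrac12+it+z)|\ll\Z(t_1)D(R(z-i\tau))^5\le(Ak)^C\Z(t_1)D(z/\delta_0)^5 . \qedhere
\]
\end{proof}

Since $\log n/\log2\le(n/2)^2$ for $n\ge3$ and $\sum_{n\ge3}(n/2)^{-4}<\frac12$, we have
\begin{equation}\label{right}
|\z^{(k)}(s)|\ge\tfrac12(\log2)^k2^{-\Re s}\qquad(\Re s\ge6k).
\end{equation}
Let $\D(r)$ be the disk $|w|\le r$ in the coordinate $w=(z-\delta)/(z+\delta)$.

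\begin{lemma}\label{l5}
Let $1\le k\le T^{1/10}$ and $\frac16\le k/\delta\ll L$. Let $n(t)$ be the number of zeros of $\z^{(k)}(\frac12+it+z)$ in $\D(\frac34)$. Then $\E_Tn(t)^j\ll k^j$ for every fixed $j\ge1$. If $k$ is fixed, then also
\begin{equation}\label{logmom}
\E_T\big|\log|F|\big|^j\ll1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\z_t(z)=\z(\frac12+it+z)$, $g_t=\delta^k\z_t^{(k)}/k!$, and
\[
\N(t)=k+\log^+\Big(\max_{\D(0.9)}|\z_t|\Big/\max_{\D(0.1)}|g_t|\Big).
\]
We claim that for every fixed $m$ and all $A\ge800$,
\begin{equation}\label{tail}
\PP_T(\N>CkA^5)\ll A^{-m}.
\end{equation}
Let $\lambda=ck/\delta$ and $\theta=c'\min(A,L)^{-4}$, with $c$ and then $c'$ sufficiently small. We first show that, outside a set of measure $O(A^{-m})$, there is a point $z_0\in\D(1-2\theta)$ with
\begin{equation}\label{anchor}
|\z_t(z)|\le A^{Ck}|g_t(z_0)|\qquad(\Re z\ge\theta\delta/4,\ |z|\le3\delta/\theta).
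\end{equation}
Note that $3\delta/\theta\ll kL^4$. If $A\le\lambda^{1/2}$, this follows from Lemma \ref{l4} with $\eta=\frac1{100}$ and $\lambda^*=\lambda$, since then $\Re z_0\asymp\delta$ and $\Im z_0\ll A^2\delta$. If $A>\lambda^{1/2}$, take $z_0=6k$. Then $1\le z_0/\delta\ll\min(A^2,L)$, and $|g_t(z_0)|\ge A^{-Ck}$ by \eqref{right}. Lemma \ref{l2} with $R=\frac12$, for which $M=1$, shows that $\Z(t)\le A^m$ outside a set of measure $O(A^{-2m})$. Now \eqref{anchor} follows from \eqref{afe}.

By \eqref{anchor} and Cauchy's estimate, $|g_t|\le A^{Ck}|g_t(z_0)|$ on $\D(1-\theta)$. The three circles theorem, with radii $0.1$, $1-2\theta$ and $1-\theta$, then gives
\[
\max_{\D(0.1)}|g_t|\ge A^{-Ck/\theta}|g_t(z_0)|.
\]
Together with \eqref{anchor} this proves \eqref{tail}. Taking $m>5j$ we get $\E_T\N^j\ll k^j$.

Divide $\z_t$ and $g_t$ by $\max_{\D(0.9)}|\z_t|$. By Cauchy's estimate, each of the two resulting functions $g$ satisfies $|g|\le C^k$ on $\D(0.85)$, and $|g|\ge e^{-C\N}$ at some point of $\D(0.2)$. By Jensen's formula and the Borel--Carath\'eodory theorem, $g$ has $O(\N)$ zeros $w_i$ in $|w|\le\frac34$, and
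\[
\log|g|=\sum_i\log|w-w_i|+O(\N)\qquad(|w|\le\tfrac12).
\]
Thus $n(t)\ll\N(t)$. The segment from $\delta-i\delta$ to $\delta+i\delta$ lies in $\D(\frac12)$, so for fixed $k$ we also get $\int_{-\delta}^\delta|\log|F(t+y)||^jdy\ll\delta\N(t)^j$. Averaging over $t$ proves \eqref{logmom}.
\end{proof}

\subsection{Comparison with the random Euler product}

From here to the end of Section \ref{s4}, $k$ is fixed. Let $d\in\{k,k+1\}$ and $\f=(f_1,\dots,f_d)$. Let $\f_X$ be the same vector formed from $\z(s,X)$ at $s=\s$, and let $\Phi_\delta(\xi)=\E e^{i\langle\xi,\f_X\rangle}$, where $\langle\xi,\w\rangle=\Re\sum\overline{\xi_j}w_j$. With $q(x)=\sum_{j=1}^d\overline{\xi_j}(-x)^j$ we have
\begin{equation}\label{Yp}
\langle\xi,\f_X\rangle=\sum_pY_p,\qquad Y_p=\Re\sum_{r\ge1}\frac{q(r\delta\log p)}{r}\frac{X(p)^r}{p^{r\s}} .
\end{equation}
The sum of the absolute values of the terms in $Y_p$ is at most
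\[
\alpha_p=C|\xi|\,\delta\log p\,(1+\delta\log p)^{d-1}p^{-\s}.
\]

\begin{lemma}\label{l6}
For $0<\delta\le\frac12-c_0$, the vector $\f_X$ has a density $\Psi_\delta$. These densities form a bounded subset of the Schwartz space of $\mathbb C^d$.
\end{lemma}

\begin{proof}
Let $|\xi|\ge1$. For $p\ge C|\xi|^2$ we have $|Y_p|\le1$, and so
\[
|\E e^{iY_p}|\le\exp(-c\,\E Y_p^2)\le\exp\big(-c|q(\delta\log p)|^2p^{-2\s}\big).
\]
Put $x_0=C+2\delta\log|\xi|$. Since $q$ has degree at most $d$, we have $|q|\gg|\xi|x_0^{-d}$ on a subinterval of $[x_0,x_0+1]$ of length $\gg1$. By the prime number theorem, the primes with $\delta\log p$ in that subinterval satisfy $\sum1/p\gg1/x_0$. Hence
\[
|\Phi_\delta(\xi)|\le\exp\big(-c|\xi|^{2-4\delta}x_0^{-2d-1}\big)\le\exp(-c|\xi|^{c_0}).
\]
Since $\sum\alpha_p^2\ll|\xi|^2$, each moment of $\f_X$ is bounded, and hence so is each derivative of $\Phi_\delta$. By interpolation the derivatives decay rapidly, uniformly in $\delta$. Fourier inversion completes the proof.
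\end{proof}

\begin{lemma}\label{l7}
Fix $B\ge1$, assume \eqref{range}, and let $\psi$ be sufficiently large. There is a set $\G\subset[T,T+H]$ with $\PP_T(\G)=1-O(\psi^{-B})$ such that $\delta|\z'/\z(s)|\le\psi^{1/B}$ whenever $t\in\G$ and $|s-\s-it|\le\delta/2$, and such that for $d\in\{k,k+1\}$,
\[
\E_T\big[\one_\G e^{i\langle\xi,\f\rangle}\big]=\Phi_\delta(\xi)+O(\psi^{-B})\qquad(|\xi|\le c/\ve_d).
\]
\end{lemma}

\begin{proof}
We use two results of Selberg \cite[Theorem 1 and (4.9)]{Se}. The first implies that, for some $c=c(a)>0$ and all $u\ge0$,
\begin{equation}\label{density}
\#\{\rho:\beta>\tfrac12+u,\ T<\gamma\le T+H\}\ll HLT^{-cu}.
\end{equation}
For the second, let $\s_{x,t}=\frac12+2\max(\beta-\frac12,2/\log x)$, the maximum being over the zeros with $|t-\gamma|\le x^{3|\beta-1/2|}/\log x$. For $2\le x\le t^2$ and $u\ge\s_{x,t}$,
\begin{equation}\label{selberg}
-\frac{\z'}\z(u+it)=\sum_{n\le x^3}\frac{\Lambda_x(n)}{n^{u+it}}
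+O\bigg(x^{\frac14-\frac u2}\Big(\Big|\sum_{n\le x^3}\frac{\Lambda_x(n)}{n^{\s_{x,t}+it}}\Big|+\log t\Big)\bigg),
\end{equation}
where $0\le\Lambda_x(n)\le\Lambda(n)$, with equality on the right for $n\le x$.

Take $x$ to be a small fixed power of $T$. Discard those $t$ for which $\s_{x,t'}>\frac12+\delta/4$ for some $t'$ with $|t'-t|\le\delta$. By \eqref{density}, applied also to the adjacent intervals, their Lebesgue measure is
\[
\ll\sum_{\substack{\beta>1/2+\delta/8\\ T-H/2<\gamma\le T+2H}}\Big(\delta+\frac{x^{3(\beta-1/2)}}L\Big)\ll He^{-c\psi}.
\]
For the remaining $t$, the disk $|s-\s-it|\le3\delta/4$ is free of zeros and \eqref{selberg} holds on it. The sum in the error term of \eqref{selberg} is at most $\int_{1/2}^\infty|\sum\Lambda_x(n)n^{-u-it}\log n|\,du$, whose mean square is $O(L^2)$ by \eqref{mv} and Minkowski's inequality.

Define $y$ by $\delta\log y=\psi^{1/4}$. By \eqref{mv} and the mean value inequality on disks, the mean of
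\[
\sup_{|s-\s-it|\le\delta/2}\delta^2\Big|\frac{\z'}\z(s)+\sum_{n\le y}\frac{\Lambda(n)}{n^s}\Big|^2
\]
over the remaining $t$ is $O(\exp(-c\psi^{1/4}))$. In the same way, using Khintchine's inequality, each fixed moment of $\sup\delta|\sum_{n\le y}\Lambda(n)n^{-s}|$ is bounded once $\psi$ is large. Let $\G$ consist of the remaining $t$ for which the first supremum is at most $\psi^{-2B-2}$ and the second is at most $\frac12\psi^{1/B}$. Markov's inequality gives the first two assertions.

For the last assertion, recall that $|\xi|\ll\psi$. On both sides we may replace $\langle\xi,\cdot\rangle$ by the part of \eqref{Yp} with $p^r\le y$, reading $p^{-it}$ for $X(p)$ on the left, and we may then remove $\one_\G$. The cost is $O(\psi^{-B})$. At the same cost we may drop the terms with $p^r>\max(p,L)^{3B+6}$.

Split what is left as $U_0+\dots+U_{j_0}$. Here $U_0$ contains the primes $p\le L$, the term $U_j$ contains those in $(L^{2^{j-1}},L^{2^j}]$, and $2^{j_0}\log L\asymp\log y$. Choose even integers
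\[
K_0\asymp\sum_{p\le L}\alpha_p+\psi^{1/4}+j_0,\qquad
K_j\asymp\sum_{p\text{ in }U_j}\alpha_p^2+\psi^{1/4}+j_0-j\quad(j\ge1),
\]
with sufficiently large constants. Then $\E U_j^{K_j}/K_j!\le e^{-K_j}$ in the random model. This is trivial for $j=0$ and follows from Hoeffding's inequality for $j\ge1$. Taylor's theorem gives
\begin{equation}\label{taylor}
\bigg|\prod_je^{iU_j}-\prod_j\sum_{n<K_j}\frac{(iU_j)^n}{n!}\bigg|\le\prod_j\Big(1+\frac{U_j^{K_j}}{K_j!}\Big)-1 .
\end{equation}
By independence, the right side has expectation $O(\exp(-\psi^{1/4}))$.

The two polynomials in \eqref{taylor} involve rationals whose numerators and denominators have logarithm
\begin{align*}
\ll\sum_jK_j2^j\log L
&\ll\log L\sum_{p\le L}\alpha_p+\sum_{p>L}\alpha_p^2\log p+\psi^{1/4}\log y\\
&\ll\big(|\xi|\ve_d+|\xi|^2\ve_d^2+\psi^{-1/2}\big)L .
\end{align*}
Here we used $\sum_{p\le L}p^{-\s}\log p\ll L^{1-\s}$ and
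\[
\sum_{p>L}\alpha_p^2\log p\ll\frac{|\xi|^2}\delta\int_{\delta\log L}^\infty(1+v)^{2d}e^{-2v}dv .
\]
If $c$ is small, the numerators and denominators are thus at most $T^{1/100}$. Both polynomials are bounded in $L^1$ in the random model, so their coefficients are $O(1)$. Integrating term by term, their means over $t$ differ from their expectations by $O(T^{3/100}/H)$. The lemma follows from \eqref{taylor}.
\end{proof}

Let $\varphi$ be a radial Schwartz probability density on $\mathbb C^d$, positive on the closed unit ball, whose Fourier transform is supported in $|\xi|\le c$. Fix $B_0$ large in terms of $k$, and then $B$ large in terms of $B_0$. We claim that
\begin{equation}\label{smooth}
\E_T\Big[\one_\G\,\ve_d^{-2d}\varphi\Big(\frac{\w-\f}{\ve_d}\Big)\Big]=\Psi_\delta(\w)+O\big(\ve_d^2(1+|\w|)^{-B_0}\big).
\end{equation}
For $|\w|>\psi$, the left side and $\Psi_\delta(\w)$ are both absorbed by the error term, since $|\f|\ll\psi^{1/B}$ on $\G$. For $|\w|\le\psi$, Lemma \ref{l7} and Fourier inversion show that the left side is
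\[
\int\Psi_\delta(\w-\ve_d\mathbf v)\varphi(\mathbf v)\,d\mathbf v+O(\psi^{2d-B}).
\]
Now \eqref{smooth} follows from Lemma \ref{l6} and Taylor's theorem, the linear term vanishing by symmetry.

\subsection{Estimation of $I_\infty$, $I_M$ and $I_0$}

Write $\ve=\ve_k$ and $\Omega=1+|(f_1,\dots,f_k)|$. Let
\[
F_1=\delta^{k+1}\Big(\frac{\z^{(k)}}\z\Big)'(\s+it)=\B_1(f_1,\dots,f_{k+1}).
\]
Here $\B_1$ is $w_{k+1}$ plus a polynomial in the earlier variables. So replacing $(w_k,w_{k+1})$ by $(\B,\B_1)$ is a volume-preserving polynomial change of variables with polynomial inverse.

\begin{lemma}\label{l8}
If $\psi$ is sufficiently large, then
\begin{equation}\label{ball}
\E_T\big[\one_\G\,\Omega\,\one_{|F|\le r\Omega^k}\big]\ll r^2\qquad(r\ge\ve),
\end{equation}
and $\E_T[\one_\G\log^+(\ve/|F|)]\ll\ve^2$.
\end{lemma}

\begin{proof}
If $|F|\le r\Omega^k$ and $|\w-\f|\le\ve$, then $|\B(\w)|\le Cr(1+|\w|)^k$. Multiply \eqref{smooth}, with $d=k$, by $1+|\w|$ and integrate over the set of such $\w$. The part of this set with $1+|\w|\le Y$ has volume $O(r^2Y^{4k})$, so \eqref{ball} follows.

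We have $\ve\le\ve_{k+1}\ll\ve\log(1/\ve)$. The same argument with $d=k+1$ therefore gives
\[
\PP_T\big(t\in\G,\ |F|\le\ve,\ |F_1|\le\ve^{2/5}\big)\ll\ve_{k+1}^2\ve^{4/5}\ll\ve^{5/2}.
\]
By H\"older's inequality and \eqref{logmom} with $j=5$, this set contributes $O(\ve^2)$ to the second assertion.

For $0<r\le\ve$ let $E_r=\{t\in\G:|F|\le r,\ |F_1|>\ve^{2/5}\}$. Given $t\in E_r$, let $\mathcal I_t$ be the interval with center $t$ and radius $\delta\ve/|F_1(t)|$. We have $dF/dt=iF_1/\delta$. By Lemma \ref{l7} and Cauchy's estimate, $|dF_1/dt|\le\ve^{-1/10}/\delta$ within distance $\delta/4$ of $t$. So on the fivefold dilate $5\mathcal I_t$,
\[
|F_1-F_1(t)|\le5\ve^{1/2}\le\tfrac12|F_1(t)| .
\]
It follows that $|F|\le3\ve$ on $\mathcal I_t$, and that the part of $5\mathcal I_t$ where $|F|\le r$ has length $O(|\mathcal I_t|r/\ve)$. At least half of $\mathcal I_t$ lies in $[T,T+H]$. The Vitali covering lemma and \eqref{ball} now give
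\[
\PP_T(E_r)\ll\frac r\ve\,\PP_T(|F|\le3\ve)\ll r\ve .
\]
Integrating against $dr/r$ over $(0,\ve)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We must show that $\E_T\log|F|=\int\Psi_\delta\log|\B|+O(\ve^2)$, with $d=k$. If $\psi$ is bounded, this follows from \eqref{logmom} and Lemma \ref{l6}. Otherwise put
\[
I_\infty=\E_T\big[(1-\one_\G)\log|F|\big],\qquad
I_M=\E_T\Big[\one_\G\int\log|\B(\f+\ve\w)|\,\varphi(\w)\,d\w\Big],
\]
and $I_0=I_M-\E_T[\one_\G\log|F|]$. By \eqref{logmom} we have $I_\infty\ll\psi^{-B/2}\ll\ve^2$. By \eqref{smooth} we have $I_M=\int\Psi_\delta\log|\B|+O(\ve^2)$.

It remains to bound $I_0$. Since $\varphi$ is radial, $I_0=\int\E_T[\one_\G\,\mathcal E]\varphi(\w)\,d\w$, where
\[
\mathcal E=\frac1{2\pi}\int_0^{2\pi}\log\bigg|\frac{\B(\f+\ve e^{i\vartheta}\w)}{F}\bigg|\,d\vartheta .
\]
With $r=C\ve(1+|\w|)^k$ we have $|\B(\f+\ve z\w)-F|\le\frac12r\Omega^k$ for $|z|\le1$. By Jensen's formula $\mathcal E\ge0$, and $\mathcal E=0$ if $|F|>\frac12r\Omega^k$. Otherwise $\mathcal E\le\log(r\Omega^k/|F|)$. Thus
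\[
0\le\mathcal E\le\log^+(\ve/|F|)+\one_{|F|\le r\Omega^k}\log(r\Omega^k/\ve).
\]
Lemma \ref{l8} gives $\E_T[\one_\G\,\mathcal E]\ll\ve^2(1+|\w|)^{2k+1}$, and so $I_0\ll\ve^2$.
\end{proof}

\section{The Proof of Theorem \ref{t2}}\label{s4}

\begin{lemma}\label{l9}
For $0<\delta\le\frac12-c_0$ the function $J_k$ is differentiable, and $J_k'$ is locally Lipschitz with constant $O(\delta^{-2})$. The assertions of Theorem \ref{t2} concerning \eqref{expansion} hold.
\end{lemma}

\begin{proof}
Let $G(s)=\z^{(k)}(s,X)/\z(s,X)$ and $r>0$. The law of $G(\s+i\tau)$ does not depend on $\tau$, and the supremum of $|G|$ on a compact subset of $\Re s>\frac12$ has all moments. Taking the Laplacian under the expectation gives
\[
\frac{d^2}{d\s^2}\,\frac12\E\log(|G(\s)|^2+r^2)=\E\frac{2r^2|G'(\s)|^2}{(|G(\s)|^2+r^2)^2}\ll\delta^{-2}.
\]
The bound is uniform in $r$, by Lemma \ref{l6} with $d=k+1$ and the change of variables to $(\B,\B_1)$. Letting $r\to0$ proves the first assertion.

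For the expansion take $d=k$. The variance of \eqref{Yp} is
\[
\frac12\sum_{i,j\le k}\overline{\xi_i}\xi_j(-\delta)^{i+j}\sum_n\frac{\Lambda(n)^2(\log n)^{i+j-2}}{n^{1+2\delta}} .
\]
The function $\sum\Lambda(n)^2n^{-s}-(s-1)^{-2}$ is analytic at $s=1$. So the variance is $\frac12\int_0^\infty|q(x)|^2e^{-2x}dx/x$ plus $\delta^2$ times a quadratic form in $\xi$ with coefficients analytic at $\delta=0$. For $r\ge3$, the $r$-th cumulant is $\delta^r$ times a form of degree $r$ with analytic coefficients, because $\sum_p(\log p)^Cp^{-3\s}$ converges for $\s>\frac13$.

For $|\xi|\le\delta^{-1/10}$ and $N\ge2$, the cumulant expansion of $\log\Phi_\delta$ to order $N$ has error $\ll\sum\alpha_p^{N+1}\ll(\delta|\xi|)^{N+1}$. For larger $\xi$ we use the decay from Lemma \ref{l6}. This gives
\[
\Phi_\delta(\xi)=\Phi_0(\xi)\Big(1+\sum_{2\le r\le N}\delta^rQ_r(\xi)\Big)+O\big(\delta^{N+1}(1+|\xi|)^{-2k-1}\big),
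\]
where $\Phi_0$ is a non-degenerate Gaussian and the $Q_r$ are polynomials. By Fourier inversion, $\Psi_\delta$ has a corresponding expansion. Its remainder is $O(\delta^{N+1})$ and also decays rapidly in $\w$, uniformly in $\delta$. So the integral of the remainder against $\log|\B|$ is $O(\delta^N)$. As $N$ is arbitrary, \eqref{expansion} follows. It may be differentiated, as we see from the Lipschitz bound on taking difference quotients with step $\delta^{N/2}$.

For $k=1$, the terms up to $\delta^2$ are those of a complex Gaussian of mean square $v=\frac14+\mathfrak c\delta^2$. The logarithm of its modulus has mean $\frac12(\log v-\gamma_0)$, which gives $c_{1,0}$ and $c_{1,2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Littlewood's lemma, with the usual bound $O(L)$ for the argument on horizontal lines (see \cite{Be,LM}), gives
\[
2\pi\int_\s^\infty N_k(u;T,H)\,du=\int_T^{T+H}\log|\z^{(k)}(\s+it)|\,dt+H\log\frac{2^\s}{(\log2)^k}+O(L).
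\]
The same lemma and \eqref{density} give $\int_T^{T+H}\log|\z(\s+it)|\,dt\ll He^{-c\psi}+L$, which is $O(H\ve^2)$. Hence, by Theorem \ref{t1},
\begin{equation}\label{weighted}
\frac{2\pi}H\int_\s^\infty N_k(u;T,H)\,du=J_k(\s)+\s\log2-k\log\log2+O(\ve^2).
\end{equation}
Let $\Delta=c\delta\ve$ with $c$ small. The points $\s\pm\Delta$ satisfy \eqref{range} with $c_0/2$ in place of $c_0$. Their values of $\ve$ are comparable with that at $\s$, since $\Delta\log L\ll1$. By monotonicity,
\[
\frac1\Delta\int_\s^{\s+\Delta}N_k(u;T,H)\,du\le N_k(\s;T,H)\le\frac1\Delta\int_{\s-\Delta}^\s N_k(u;T,H)\,du .
\]
By \eqref{weighted} and Lemma \ref{l9}, both outer expressions equal
\[
\frac H{2\pi}\big(-J_k'(\s)-\log2\big)+O\Big(\frac{H\Delta}{\delta^2}+\frac{H\ve^2}\Delta\Big),
\]
and the theorem follows.
\end{proof}

\section{The Proof of Theorem \ref{t3}}\label{s5}

In this section $H=T$, $a=1$ and $1\le k\le T^{1/10}$, and all constants are absolute. Write $N(\delta)=N_k(\frac12+\delta;T,T)$. By \eqref{right}, $N(\delta)=0$ for $\delta\ge6k$.

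\begin{lemma}\label{l10}
We have $N(0)\le\frac T{2\pi}(L+O(1))$. For $T\le t\le2T$ there are $O(T^{1/2}L)$ zeros with $\beta_k>\frac12$ and $|\gamma_k-t|\le6k$.
\end{lemma}

\begin{proof}
Let $Y=T^{1/2}$. For $\Im s\asymp T$ and $|\Re s|\le2Y$, the functional equation and Cauchy's estimate on a unit circle give
\[
\log|\z^{(k)}(s)|\le\max(0,-\Re s)(L+O(1))+O(kL).
\]
By Jensen's formula and \eqref{right}, for $T-Y\le t\le2T+Y$,
\[
\sum_{\rho_k}\log^+\frac Y{|\rho_k-6k-it|}\le\frac Y\pi(L+O(1)).
\]
This implies the second assertion. For the first, integrate over $t$. Each zero counted by $N(0)$ contributes $2Y+O(k)$ to the left side.
\end{proof}

\begin{lemma}\label{l11}
Let $c_1>0$ be sufficiently small and then $K_0$ sufficiently large. Suppose that $\ell=k/\delta$ lies in $[\frac16,L]$, and put $K=\min(k,\ell)$ and $\eta=K^{-c_1}$. If $K\le K_0$ or $\ell\le(1-3\sqrt\eta)L$, then
\[
N(\delta)-N(2\delta)=\frac{T\ell}{4\pi}\big(1+O(\sqrt\eta)\big).
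\]
\end{lemma}

\begin{proof}
The disk $\D(\frac34)$ contains the rectangle $\delta/2\le x\le3\delta$, $|y|\le\delta$. So Lemma \ref{l5} gives $\delta(N(\delta)-N(2\delta))\le T\,\E_Tn(t)\ll Tk$. This settles the case $K\le K_0$.

Now let $K>K_0$. Cover the rectangle
\[
\mathcal R=\{x+iy:(1-\sqrt\eta)\delta\le x\le3\delta,\ |y|\le\delta\}
\]
by $O(\eta^{-2})$ disks of radius $\eta\delta$ with centers $z_1=x_1+iy_1\in\mathcal R$. For each center we have $k/x_1\le(1-2\eta)L$. Apply Lemma \ref{l4} at the height $t+y_1$ with
\[
m=1,\qquad A=K^{1/10},\qquad\lambda=(1-\eta)\min(k/x_1,\ L-k/x_1).
\]
Take $\lambda^*=\lambda$ if $k/x_1\le L/2$. Otherwise $\lambda\ge\eta L$, and we take $\lambda^*=L-\lambda$. In both cases $\delta_0=(1+O(\eta))x_1$. Since $\eta K\ll\lambda\le(1-\eta)L/2$, the conditions \eqref{hyp} hold when $c_1$ is small. For small $c_1$ we also have
\[
\eta^{-4}A^2k^{-9/10}\le\eta,\qquad\eta^{-C-2}A^{-1}\le\eta^2 .
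\]

Let $Q$ be the maximum of $|W_t|$ on the rectangle $\delta/2\le x\le4\delta$, $|y|\le2\delta$, and put $v=\log(Q/|W_t|)$, which is non-negative there. By Lemma \ref{l4} and \eqref{cauchy}, for all $t$ outside a set of $\PP_T$-measure $O(\eta^2)$, every center $z_1$ is within $O(\eta\delta)$ of a point $z_0$ with $v(z_0)\ll\log k$. We have
\begin{equation}\label{potential}
\log|\z^{(k)}(\tfrac12+it+z)|=\log(k!\,Q)-k\log x-v(z),
\end{equation}
and the left side is subharmonic. So the mean of $v$ over a disk of radius $C\eta\delta$ about $z_0$ is at most $v(z_0)+O(k\eta^2)\ll k\eta^2$. These disks cover $\mathcal R$, whence
\begin{equation}\label{area}
\iint_{\mathcal R}v\,dx\,dy\ll k\eta^2\delta^2 .
\end{equation}

Let $g(z)=g_1(x/\delta)g_2(y/\delta)$. Here $g_2\in C_c^\infty((-1,1))$ is fixed, non-negative and of integral $1$. The function $g_1$ is a smooth majorant or minorant of $\one_{(1,2]}$ with values in $[0,1]$. It differs from $\one_{(1,2]}$ only within $\sqrt\eta$ of the endpoints, and $g_1''\ll1/\eta$. Integrate \eqref{potential} against the Laplacian of $g$, which is $O(\eta^{-1}\delta^{-2})$. By Green's formula and \eqref{area},
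\[
\sum_{\rho_k}g(\rho_k-\tfrac12-it)=\frac k{2\pi}\iint\frac{g}{x^2}\,dx\,dy+O(k\eta)=\frac k{4\pi}\big(1+O(\sqrt\eta)\big).
\]

For the exceptional $t$ the sum is $O(n(t))$. By Lemma \ref{l5} and Cauchy's inequality, these $t$ contribute $O(k\eta)$ to its mean. Now integrate over $T\le t\le2T$. A zero with $T+\delta\le\gamma_k\le2T-\delta$ receives the weight $\delta g_1((\beta_k-\frac12)/\delta)$. The zeros with ordinate within $\delta$ of $T$ or $2T$ are negligible by Lemma \ref{l10}. Using both choices of $g_1$ and dividing by $\delta$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $c=c_1/2$. If $k/\delta<\frac16$, then $N(\delta)=0$ and the assertion is trivial.

If $\delta$ satisfies the hypotheses of Lemma \ref{l11}, then so does $2^j\delta$ as long as $2^{-j}\ell\ge\frac16$. Summing over these $j$ gives
\begin{align*}
N(\delta)&=\frac{T\ell}{2\pi}+O\Big(T+T\sum_{j\ge0}2^{-j}\ell\big(k^{-c}+2^{jc}\ell^{-c}\big)\Big)\\
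&=\frac{T\ell}{2\pi}\big(1+O(k^{-c}+\ell^{-c})\big).
\end{align*}

In every remaining case $k/\delta\ge\ell_1$, where $\ell_1=(1-C\min(k,L)^{-c})L$ for a suitable $C$. The required upper bound is then Lemma \ref{l10}. The lower bound is trivial if $\min(k,L)$ is bounded. Otherwise it follows from $N(\delta)\ge N(k/\ell_1)$ and the case already proved.
\end{proof}

\end{document}
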